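\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\bul{\par\medskip\noindent$\bullet~$}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}

\title{\bf\boldmath The $\sigma$ coupling to $\bar KK$ from $Ke4$ $\oplus$ $\pi\pi$ $\oplus$ $\pi K$ scattering data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the ratio $r_{\sigma\pi K}\equiv|g_{\sigma K^+K^-}|/|g_{\sigma\pi^+\pi^-}|$ of the pole couplings of the $\sigma\equiv f_0(500)$ without parametrising the $\pi\pi\to\bar KK$ amplitude. We first show that fits above threshold do not fix it: an explicit unitary deformation changes it by 34\%, while moving no fitted observable by as much as $1^\circ$. We then derive a sum rule which expresses it through the elastic $\pi\pi$ phase and low-energy $\pi K$ data. The whole inelastic region is bounded by unitarity, and the only assumption on the distant left-hand cut is a linearly growing bound. The result depends essentially on a single $\pi K$ subthreshold parameter: $r_{\sigma\pi K}\simeq0.446+0.60\,(C_{10}^+-0.87)$. Roy--Steiner input gives $r_{\sigma\pi K}=0.45\pm0.06\pm0.04$, where the second number bounds the distant singularities, $|g_{\sigma K^+K^-}|=1.26(19)(10)$ GeV, and a relative phase of $5(13)(5)^\circ$ between the two couplings. A vanishing coupling and the flavour-singlet ratio 1 are both excluded. The value 0.38 of a pure $\pi\pi$ state with chiral couplings is allowed, so that this ratio provides no evidence for gluonium.
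\end{abstract}

\section{Introduction}

The couplings of the $\sigma$ are among the few quantities which can test its interpretation as a $\bar qq$ state, a four-quark state \cite{JAFFE}, a $\pi\pi$ molecule \cite{OO} or a gluonium \cite{NV}. Following \cite{KMN}, Mennessier, Narison and Wang \cite{MNW} fitted $Ke4$ and $\pi\pi\to\pi\pi/\bar KK$ data with an analytic $K$-matrix model. They obtained the $\sigma$ and $f_0(980)$ poles and the ratio $r_{\sigma\pi K}=0.37(6)$, which they took as an argument against the molecular and four-quark pictures.

The pole positions and $\pi\pi$ couplings are now known from Roy-type equations \cite{CCL,GKPR,MOUSS,PELAEZ}, and have been confirmed by other dispersive methods \cite{SINN}. The $\sigma\bar KK$ coupling has not reached this status. The best determination known to us is the coupled-channel $N/D$ fit of Danilkin, Deineka and Vanderhaeghen \cite{DDV}, which corresponds to $r_{\sigma\pi K}=0.55(4)(^{+7}_{-3})$. It describes the left-hand cut of $\pi\pi\to\bar KK$ by two fitted coefficients, and the $\bar KK$ entry is empty in the table of Roy-like results given there. Roy--Steiner equations for $\pi K\to\pi K$ and $\pi\pi\to\bar KK$ have been studied at the physical pion mass \cite{BDM,PR} and at $m_\pi=391$ MeV \cite{CAO}. To our knowledge, the physical solutions have not been continued to the $\sigma$ pole.

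In this letter, we carry out this continuation analytically and bound the part which is not computed. The tools are known: the Muskhelishvili--Omn\`es method \cite{MO}, as applied to this amplitude in \cite{BDM}; weights of prescribed phase and modulus \cite{CAPRINI}; and the relation between a coupling and a first-sheet amplitude, used for $\sigma\to\gamma\gamma$ in \cite{MOUSS,HPS}. What is new is the sum rule for $r_{\sigma\pi K}$, its bounded remainder, and the resulting modulus and phase. We perform no fit. The numbers follow by hand from published inputs and from the short sums in Tables \ref{tab:pipi} and \ref{tab:pik}.

\section{The $\sigma$ couplings from $\pi\pi\to\pi\pi/\bar KK$}

\bul{\bf Normalization}\\
We work in the isospin limit, with $m_\pi=139.57$ MeV and $m_K=496$ MeV, and set:
\begin{equation}
s_P=4m_P^2,\quad \rho_P=\sqrt{1-s_P/s},\quad y=\sqrt{1-s/s_K},\quad \kappa^2=(s-s_\pi)(s-s_K),
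\end{equation}
where $P=\pi,K$ and $\Re y>0$ on the physical sheet. The isoscalar $S$-waves $T_{11}$ ($\pi\pi\to\pi\pi$) and $T_{12}$ ($\pi\pi\to\bar KK$) enter the $S$-matrix as:
\begin{equation}
S_{11}=1+2i\rho_\pi T_{11},\qquad S_{12}=2i\sqrt{\rho_\pi\rho_K}\,T_{12}.
\end{equation}

Crossing relates $T_{12}$ to the $\pi K$ amplitude $F^+=(F^{1/2}+2F^{3/2})/3$ at momentum transfer $s$. Let $w,\bar w$ be the two other Mandelstam variables, so that $w+\bar w+s=2\Sigma$ with $\Sigma=m_\pi^2+m_K^2$, and let $\nu=w-\bar w$. Then \cite{BDM,PR}:
\begin{equation}
T_{12}=\frac{\sqrt3}{16\pi}F,\qquad F(s)\equiv\int_0^1dz\,F^+(s,\nu=\kappa z).
\label{eq:F}
\end{equation}
The subthreshold parameters $C_{ij}\equiv C^+_{ij}$ are defined by:
\begin{equation}
F^+(s,\nu)=\sum_{i,j}C_{ij}\,\tau^i\,(\nu/\kappa_0)^{2j},\qquad \tau=s/m_\pi^2,\qquad\kappa_0=4m_\pi m_K.
\end{equation}

\bul{\bf The ratio of couplings}\\
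On the second sheet, $T_{1k}^{II}=T_{1k}/S_{11}$. The $\sigma$ poles are therefore the two conjugate zeros of $S_{11}$ on the first sheet. We call $s_\sigma$ the upper one, where $T_{11}=i/(2\rho_\pi)$. The ratio of the two residues is $T_{12}/T_{11}$. The isoscalar $S$-wave parts of $\pi^+\pi^-\to\pi^+\pi^-$ and $\pi^+\pi^-\to K^+K^-$ are $32\pi T_{11}/3$ and $F$. Hence:
\begin{equation}
\hat r\equiv\frac{g_{\sigma K^+K^-}}{g_{\sigma\pi^+\pi^-}}=\frac{\sqrt3}{2}\,\frac{T_{12}(s_\sigma)}{T_{11}(s_\sigma)}=-\frac{3i}{16\pi}\,\rho_\pi(s_\sigma)F(s_\sigma),\qquad r_{\sigma\pi K}=|\hat r|.
\label{eq:ratio}
\end{equation}
The ratio at the lower pole is $\hat r^*$. The $\pi\pi$ residue has dropped out. We use the dispersive estimate $\sqrt{s_\sigma}=449^{+22}_{-16}+i\,275(12)$ MeV \cite{PELAEZ}, which gives:
\begin{equation}
s_\sigma=(0.1260+0.2470\,i)~{\rm GeV}^2,\qquad \rho_\pi(s_\sigma)=0.9526\,e^{8.0^\circ i}.
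\end{equation}

\bul{\bf What the data above threshold leave open}\\
Consider the following factor, of the type introduced in \cite{CDD}:
\begin{equation}
\Theta=\frac{B_{1.25}\,B_{4.3}}{B_2^2},\qquad B_a=\frac{a+y}{a-y}.
\end{equation}
On the physical sheet, its zeros and poles lie on the negative axis, at $-0.55$, $-2.95$ and $-17.2$ GeV$^2$. The poles are thus of the kind used in \cite{MNW} to represent the left-hand cut. Moreover, $\Theta$ is real and positive for $0<s<s_K$, has unit modulus for $s>s_K$, and equals 1 at $s_K$ and at infinity. The replacement:
\begin{equation}
S_{11}\to S_{11},\qquad S_{12}\to\Theta S_{12},\qquad S_{22}\to\Theta^2S_{22}
\end{equation}
therefore preserves unitarity, Watson's theorem and analyticity off the real axis. It leaves the $\pi\pi$ phase, the inelasticity and the $\sigma$ pole exactly unchanged. The only measured quantity affected is the phase of $T_{12}$, whose shift is:
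\begin{equation}
2\left|\arctan\frac{|y|}{1.25}+\arctan\frac{|y|}{4.3}-2\arctan\frac{|y|}{2}\right|.
\end{equation}
This is below $0.9^\circ$ up to 1.25 GeV, where the fits of \cite{MNW} stop, and below $3^\circ$ up to 1.4 GeV. At the pole, however, $y=0.943-0.133\,i$ and:
\begin{equation}
|\Theta(s_\sigma)|=6.571\times1.561/7.651=1.34.
\end{equation}
Applying $\Theta$ or $1/\Theta$ turns 0.37 into 0.50 or 0.28, with practically the same description of the data. The error of such a fit therefore measures the rigidity of its ansatz. The missing information is the left-hand cut, which is given by $\pi K$ scattering.

\section{A sum rule for $r_{\sigma\pi K}$}

\bul{\bf The weight function}\\
Let $\delta(s)$ be the isoscalar $S$-wave $\pi\pi$ phase shift, and define:
\begin{equation}
\Omega(s)=\exp\left[\frac{y(s)}{\pi}\int_{s_\pi}^{s_K}\frac{\delta(s')\,ds'}{y(s')(s'-s)}\right],\qquad W(s)=\frac{\Omega(0)}{\Omega(s)}.
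\label{eq:omega}
\end{equation}
The function $W$ is bounded, and is analytic and nonzero off $[s_\pi,\infty)$. On the upper rim of $[s_\pi,s_K]$, its phase is $-\delta$. For $s>s_K$, the exponent in Eq.~\eqref{eq:omega} is imaginary, so that:
\begin{equation}
|W(s)|=\Omega(0).
\label{eq:modW}
\end{equation}
No phase above the $\bar KK$ threshold is needed.

\bul{\bf The nearby left-hand cut}\\
A $\pi K$ state of squared mass $w'$ and c.m. momentum $q$ produces a cut of $F$ along $s\le-4q^2$. We treat explicitly the $S$- and $P$-waves with $4q^2<\Lambda^2\equiv1$ GeV$^2$, that is $\sqrt{w'}<1.22$ GeV. With $F^+=16\pi\sum_l(2l+1)P_l\,f_l^+$, their contribution to the dispersion relation at fixed $s$ is:
\begin{equation}
X(s,\nu)=\sum_{l=0,1}\int da_l\,(1+\beta s)\,\frac{4(n+s)}{(n+s)^2-\nu^2},
\label{eq:X}
\end{equation}
where:
\begin{equation}
da_l=16(2l+1)\,\Im f_l^+\,dw',\qquad n=2(w'-\Sigma),\qquad\beta=l/(2q^2).
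\end{equation}
We denote by $[f]_2$ the Taylor polynomial of degree 2 of a function $f$ at $s=0$. Let $\Delta(s)$ be the $S$-wave projection of $X$ minus $[X(s,0)]_2$. The $z$ integration is elementary and gives:
\begin{align}
\Delta(s)&=\sum_l\int da_l\;d(s),\nonumber\\
d(s)&=\frac{4}{n+s}\left[(1+\beta s)\left(\frac{{\rm artanh}\sqrt\zeta}{\sqrt\zeta}-1\right)-(1-\beta n)\frac{s^3}{n^3}\right],
\label{eq:Delta}
\end{align}
with $\zeta=\kappa^2/(n+s)^2$. The function $\Delta$ has only a left-hand cut, and is ${\cal O}(s^2)$ at infinity. We set:
\begin{equation}
U\equiv F-\Delta.
\end{equation}

\bul{\bf Assumptions}\\
-- (A1) $F$ has the usual partial-wave analyticity, with cuts $(-\infty,0]$ and $[s_\pi,\infty)$, and $F/s^3\to0$ at infinity.\\
-- (A2) The $4\pi$ states are negligible below $s_K$, and the $\pi K$ waves with $l\ge2$ are negligible below 1.22 GeV. The phase of $F$ is then $\delta$ (mod $\pi$) on $[s_\pi,s_K]$, and the left-hand cut of $U$ starts at $-\Lambda^2$.\\
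-- (A3) On this distant cut:
\begin{equation}
|\Im U(-x)|\le\pi N\,(x-\Lambda^2),\qquad x\ge\Lambda^2.
\label{eq:A3}
\end{equation}

Assumptions (A1) and (A2) are standard, while (A3) is a hypothesis which we do not derive. We choose $N$ from the $K_2^*(1430)$, whose exchange gives:
\begin{equation}
\frac{|\Im U(-x)|}{\pi}=\frac{2a\,P_2(1-x/2q^2)}{\kappa(-x)},\qquad x>4q^2=1.54~{\rm GeV}^2,
\end{equation}
with $a=7.2$ GeV$^2$. The asymptotic slope is $12a/(4q^2)^2=36$ GeV$^{-2}$. We take $N=40$ GeV$^{-2}$, which covers this exchange everywhere. It allows an additional $|\Im T_{12}|$ of 4 at $s=-2$ GeV$^2$ and of 13 at $-4$ GeV$^2$, whereas the ansatz of \cite{DDV} is bounded at infinity. The dependence on $N$ is kept explicit below.

\bul{\bf The sum rule}\\
{\it Under (A1)--(A3), the product $H\equiv FW$ satisfies:}
\begin{equation}
H(s)=[UW]_2(s)+L(s)+R_K(s)+R_L(s),
\label{eq:sumrule}
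\end{equation}
{\it where:}
\begin{align}
L(s)&=\Delta(s)W(s)-\frac{s^3}{\pi}\int_{s_\pi}^\infty\frac{\Delta(s')\,\Im W(s')}{s'^3(s'-s)}\,ds',\label{eq:L}\\
R_K(s)&=\frac{s^3}{\pi}\int_{s_K}^\infty\frac{\Im(FW)(s')}{s'^3(s'-s)}\,ds',\\
R_L(s)&=\frac{s^3}{\pi}\int_{\Lambda^2}^\infty\frac{W(-x)\,\Im U(-x)}{x^3(x+s)}\,dx.
\end{align}
{\it For $0\le\Re s<s_K$, the remainders obey:}
\begin{align}
|R_K(s)|&\le\frac{8\,\Omega(0)\,B(3,\frac34)}{\sqrt{3\rho_\pi(s_K)}}\;\frac{|s/s_K|^3}{1-\Re s/s_K},\label{eq:RK}\\
|R_L(s)|&\le N|s|^3\int_{\Lambda^2}^\infty\frac{x-\Lambda^2}{x^4}\,W(-x)\,dx,\label{eq:RL}
\end{align}
{\it where $B(3,\frac34)=128/231$ is the Euler beta function.}

\medskip
To prove this, we note that $UW$ is real analytic off $(-\infty,-\Lambda^2]\cup[s_\pi,\infty)$ and that $UW/s^3\to0$. It therefore obeys a dispersion relation with three subtractions at $s=0$, whose polynomial is $[UW]_2$. On the left, $W$ is real, and the integral is $R_L$. On the right, $\Delta$ is real, so that:
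\begin{equation}
\Im(UW)=\Im(FW)-\Delta\,\Im W.
\end{equation}
The first term vanishes below $s_K$ by Watson's theorem, and gives $R_K$. The second gives the integral in Eq.~\eqref{eq:L}. Adding $\Delta W$ to both sides yields Eq.~\eqref{eq:sumrule}.

For the first bound, $|S_{12}|\le1$ holds whatever channels are open. It implies:
\begin{equation}
|F(s')|\le\frac{8\pi}{\sqrt{3\rho_\pi(s_K)}}\left(1-\frac{s_K}{s'}\right)^{-1/4},\qquad s'>s_K.
\end{equation}
We combine this with Eq.~\eqref{eq:modW} and with $|s'-s|\ge s'(1-\Re s/s_K)$. In the variable $u=s_K/s'$, the remaining integral is $s_K^{-3}\int_0^1u^2(1-u)^{-1/4}du$, which gives Eq.~\eqref{eq:RK}. Finally, Eq.~\eqref{eq:RL} follows from Eq.~\eqref{eq:A3} and $|x+s|\ge x$.

\bul{\bf The subtraction polynomial}\\
Let $C_{ij}^X$ be the subthreshold parameters of $X$. By construction, $U$ is the $S$-wave projection of $F^+-X$, plus $[X(s,0)]_2$. Therefore:
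\begin{equation}
[U]_2=C_{00}+C_{10}\tau+C_{20}\tau^2+\bigg[\sum_{i\ge0,\,j\ge1}\frac{C_{ij}-C_{ij}^X}{2j+1}\,\tau^i\Big(\frac{\kappa^2}{\kappa_0^2}\Big)^j\bigg]_2,
\label{eq:U2}
\end{equation}
where $\kappa^2/\kappa_0^2=1-0.2698\,\tau+0.00495\,\tau^2$. The differences $C_{ij}-C_{ij}^X$ come from states above 1.22 GeV, which have $n>2.46$ GeV$^2$. Each further power of $\nu^2$ then costs a factor $\kappa_0^2/n^2<0.013$. The $(2,1)$ term only shifts $C_{20}$, by an amount of relative order $(m_\pi/1~{\rm GeV})^4$ with respect to the $(0,1)$ term, far below the error of $C_{20}$. We keep the $(0,1)$ and $(1,1)$ terms.

\section{Phenomenology of elastic $\pi\pi$ and $\pi K$ scattering}

From now on, dimensionful quantities are in powers of GeV.

\bul{\bf The $\pi\pi$ input}\\
We take $\delta$ from the constrained fit of \cite{CFD}, which includes the NA48/2 $Ke4$ data. In Eq.~\eqref{eq:omega}, we substitute $y(s')=y_0\cos\theta$ with $y_0=y(s_\pi)=0.9596$. The integrand becomes smooth in $\theta$, and the midpoint rule at $\theta_j=(2j-1)\pi/32$ gives, away from the right-hand cut:
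\begin{equation}
\ln\Omega(s)=y(s)\sum_{j=1}^8\frac{c_j}{s_j-s},
\end{equation}
with $s_j=s_K(1-y_0^2\cos^2\theta_j)$ and $c_j=s_Ky_0\,\delta(s_j)\sin\theta_j/8$, the phase being in radians.

\begin{table}[hbt]
\centering\small
\caption{Nodes and weights for $\Omega(s)$.}
\label{tab:pipi}
\begin{tabular}{lcccccccc}
\hline
$s_j$&0.0866&0.1543&0.2793&0.4426&0.6194&0.7827&0.9077&0.9754\\
$\delta$ [deg]&4.6&20.5&45.0&67.0&83.5&99.4&131.3&187.8\\
$100\,c_j$&0.093&1.226&4.370&8.757&13.30&18.06&25.88&38.50\\
\hline
\end{tabular}
\end{table}

From Table \ref{tab:pipi}, we obtain:
\begin{align}
\Omega(0)&=4.81,\qquad 1/W(s_\sigma)=0.885\,e^{28.5^\circ i},\nonumber\\
[W]_2&=1-2.209\,s-5.31\,s^2.
\label{eq:Wnum}
\end{align}
At $x=0.2,\ 0.5,\ 1,\ 2,\ 4,\ 10$, one has $W(-x)=1.328$, $1.644$, $1.992$, $2.415$, $2.865$, $3.42$. For $x\ge1$, $W(-x)$ stays below $2x^{1/3}$, so that the integral in Eq.~\eqref{eq:RL} is at most $0.45$. The two bounds become:
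\begin{equation}
|R_K(s_\sigma)|\le0.33,\qquad |R_L(s_\sigma)|\le0.38\;(N/40).
\label{eq:Rnum}
\end{equation}

\bul{\bf The $\pi K$ input}\\
For the $S$-waves, we use the constrained fit of \cite{PR16} and the midpoint rule in $q$, with step $h=0.1$. Each node has the weight:
\begin{equation}
a=\frac{16}{3}\left(\sin^2\delta_0^{1/2}+2\sin^2\delta_0^{3/2}\right)\frac{w'^{3/2}\,h}{E_\pi E_K},\qquad E_P=\sqrt{m_P^2+q^2}.
\end{equation}
For the $P$-wave, we use a narrow $K^*(892)$ with $M=893.5$ MeV and $\Gamma=50$ MeV, so that $a=8\pi M^2\Gamma/q$. The values are collected in Table \ref{tab:pik}.

\begin{table}[hbt]
\centering\small
\caption{Contributions to $\Delta$ in Eq.~\eqref{eq:Delta}. Phases are in degrees.}
\label{tab:pik}
\begin{tabular}{lccccccc}
\hline
$q$&$n$&$\delta_0^{1/2}$&$\delta_0^{3/2}$&$a$&$a\,d(s_\sigma)$&$a\,d(0.2)$&$a\,d(1.9)$\\
\hline
0.05&0.3056&4.7&$-1.2$&0.0147&$0.061-0.020i$&$-0.045$&$-6.4$\\
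0.15&0.5147&17.7&$-5.3$&0.208&$0.033-0.028i$&$-0.134$&$-17.3$\\
0.25&0.8861&34.4&$-10.9$&0.781&$-0.087-0.066i$&$-0.107$&$-11.0$\\
0.35&1.4050&48.5&$-16.2$&1.594&$-0.071-0.068i$&$-0.060$&$-4.7$\\
0.45&2.0721&61&$-20.3$&2.53&$-0.040-0.046i$&$-0.031$&$-1.9$\\
0.288 ($K^*$)&1.0657&--&--&3.484&$-1.619-1.076i$&$-0.072$&$148.7$\\
\hline
Sum&&&&&$-1.722-1.304i$&$-0.448$&$107.6$\\
\hline
\end{tabular}
\end{table}

Expanding Eq.~\eqref{eq:X}, we find:
\begin{align}
C_{01}^X&=\sum\frac{4\kappa_0^2a}{n^3}=2.115,\qquad C_{02}^X=\sum\frac{4\kappa_0^4a}{n^5}=0.37,\nonumber\\
C_{11}^X&=m_\pi^2\sum\frac{4\kappa_0^2a}{n^3}\Big(\beta-\frac3n\Big)=-0.060.
\end{align}
For the full amplitude, we use the Roy--Steiner values of \cite{BDM}, also listed in Table 3 of \cite{BDT}:
\begin{align}
C_{00}&=2.01(1.10),& C_{10}&=0.87(8),& C_{20}&=0.024(6),\nonumber\\
C_{01}&=2.07(10),& C_{11}&=-0.066(10),& C_{02}&=0.34(3).
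\label{eq:BDM}
\end{align}
The last three should be dominated by the states in Table \ref{tab:pik}, and are indeed reproduced within their errors. We nevertheless assign 15\% uncertainties to the $S$-wave and $K^*$ strengths separately. The latter also covers the finite width, whose natural size is $M\Gamma/[M^2-(m_K+m_\pi)^2]=11\%$.

\bul{\bf Evaluation of $L$}\\
The expression \eqref{eq:L} is linear in $W$. We write $W=W_r+E$, with:
\begin{equation}
W_r(s)=1-\sum_{k=1,2}\frac{\gamma_k\,s}{b_k-s},\qquad b_k=0.2,\ 1.9,\qquad\gamma_k=0.185,\ 2.44.
\end{equation}
This function reproduces $[W]_2$, and it reproduces $W(-x)$ to 0.3\% for $x\le2$. On the whole negative axis, $|E(-x)|\lesssim0.02\,x$. Since $\Im W_r$ consists of two delta functions, it gives:
\begin{equation}
L_r(s)=\Delta(s)W_r(s)+\sum_k\frac{\gamma_k\,s^3\,\Delta(b_k)}{b_k^2\,(b_k-s)}.
\label{eq:Lr}
\end{equation}
Cauchy's formula for $\Delta E$ shows that the error involves $E$ only at $s\le0$:
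\begin{equation}
L-L_r=[\Delta E]_2+\frac{s^3}{\pi}\int_0^\infty\frac{E(-x)\,\Im\Delta(-x)}{x^3(x+s)}\,dx.
\end{equation}
Each line of Table \ref{tab:pik} contributes $-2\pi a(1-\beta x)/\kappa(-x)$ to $\Im\Delta(-x)$ for $x>4q^2$. From this, we estimate $|L-L_r|\lesssim0.06$ at $s_\sigma$. With $W_r(s_\sigma)=1.020-0.494\,i$, the three terms of Eq.~\eqref{eq:Lr} are:
\begin{align}
L(s_\sigma)&\simeq(-2.401-0.479\,i)+(0.023+0.170\,i)+(-0.828-0.251\,i)\nonumber\\
&=-3.21-0.56\,i.
\end{align}
As a check, integrating the dominant $K^*$ term directly along its left-hand cut with the full $W$ gives $-3.35-0.61\,i$, against $-3.32-0.62\,i$ from Eq.~\eqref{eq:Lr}. We allow an error of 0.1 on $H$ for all quadratures and truncations.

\section{Modulus and phase of the $\sigma\bar KK$ coupling}

\bul{\bf Master formula}\\
Inserting Eqs.~\eqref{eq:U2} and \eqref{eq:Wnum} into Eqs.~\eqref{eq:ratio} and \eqref{eq:sumrule}, we obtain:
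\begin{equation}
\hat r=0.0503\,e^{-53.5^\circ i}\,H(s_\sigma),
\label{eq:rH}
\end{equation}
where:
\begin{align}
H(s_\sigma)={}&(0.961-0.876\,i)\,C_{00}+(11.58+5.62\,i)\,C_{10}\nonumber\\
&+(-118.9+164.0\,i)\,C_{20}-(0.917+0.527\,i)(C_{01}-2.115)\nonumber\\
&+(14.55-12.87\,i)(C_{11}+0.060)-3.21-0.56\,i+R,
\label{eq:master}
\end{align}
and $|R|\le0.71$ for $N=40$. The central values in Eq.~\eqref{eq:BDM} give, for $R=0$:
\begin{equation}
H(s_\sigma)=5.91+6.60\,i=8.86\,e^{48.2^\circ i},\qquad\hat r=0.446\,e^{-5.3^\circ i}.
\end{equation}

In the complex plane, the coefficients of $C_{00}$, $C_{11}$ and $C_{20}$ are nearly orthogonal to $H$. These poorly known parameters mainly rotate $\hat r$. Projecting Eq.~\eqref{eq:master} on the direction of $H$, we find to first order:
\begin{equation}
r_{\sigma\pi K}=0.446+0.60\,(C_{10}-0.87)+2.2\,(C_{20}-0.024)-0.05\,(C_{01}-2.07).
\label{eq:linear}
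\end{equation}
The coefficients of $C_{00}$ and $C_{11}$ are $-0.001$ and $0.006$. The second-order effect of their errors and of that of $C_{20}$ is about $+0.01$. {\it The modulus of the ratio is thus essentially fixed by the slope $C_{10}$ of the $\pi K$ amplitude.}

\bul{\bf Errors}\\
-- The parameters $C_{10}$, $C_{20}$ and $C_{01}$ induce errors of 0.048, 0.013 and 0.005 on $r_{\sigma\pi K}$. We have no correlation matrix for them. Their quadratic sum is 0.050, while their linear sum would be 0.066.\\
-- At fixed $C_{ij}$, the $\pi K$ $S$-waves and the $K^*$ contribute $2.93-0.78\,i$ and $-3.32+0.56\,i$ to $H$, through $L$ and the $C_{ij}^X$. The 15\% uncertainties give 0.010 and 0.014.\\
-- Differentiating the sum rule gives $d\ln\hat r/d\sqrt{s_\sigma}\simeq2.1+0.5\,i$. The pole position thus induces 0.021.\\
-- Rescaling $\delta$ by 3\% induces 0.007, and the quadratures induce 0.005.\\
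-- By Eqs.~\eqref{eq:Rnum} and \eqref{eq:rH}, the remainder shifts $\hat r$ by at most $0.017+0.019\,(N/40)$.

\bul{\bf Final results}\\
Adding the first four items in quadrature and keeping the last one apart, we obtain:
\begin{equation}
r_{\sigma\pi K}=0.45\pm0.06\pm0.04,\qquad \arg\hat r^*=(5\pm13\pm5)^\circ.
\label{eq:final}
\end{equation}
The first error is a propagated standard deviation, and the second is a bound under (A3). The phase refers to the conventional lower pole.

The later analysis \cite{PR} finds, from fixed-$t$ sum rules, $C_{00}=1.52(56)$, $C_{10}=0.96(11)$, $C_{01}=2.34(5)$ and $C_{11}=-0.047(6)$. Keeping $C_{20}$ from Eq.~\eqref{eq:BDM}, this set gives $r_{\sigma\pi K}=0.49\pm0.07\pm0.04$. The two analyses share their data, so we do not average them.

The dispersive $\pi\pi$ coupling $3.45^{+0.25}_{-0.29}$ GeV of \cite{PELAEZ}, in the form quoted in \cite{DDV}, must be multiplied by $\sqrt{2/3}$ to give $|g_{\sigma\pi^+\pi^-}|=2.82(22)$ GeV. Then:
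\begin{equation}
|g_{\sigma K^+K^-}|=(1.26\pm0.19\pm0.10)~{\rm GeV}.
\end{equation}

\section{Comparison with other determinations and with substructure predictions}

\begin{table}[hbt]
\centering\small
\caption{Determinations of $r_{\sigma\pi K}$. The ratio $2.11/3.33$ of \cite{DDV} has been multiplied by $\sqrt3/2$.}
\label{tab:compare}
\begin{tabular}{llll}
\hline
Method&Left-hand cut&$r_{\sigma\pi K}$&Refs.\\
\hline
This work&$\pi K$ data $\oplus$ bound&$0.45(6)(4)$&input \cite{BDM}\\
&&$0.49(7)(4)$&input \cite{PR}\\
Analytic $K$-matrix&fitted pole&$0.37(6)$&\cite{MNW}\\
$N/D$&two fitted coefficients&$0.55(4)(^{+7}_{-3})$&\cite{DDV}\\
Earlier analyses&model dependent&0.62--0.67&listed in \cite{MNW}\\
\hline
\end{tabular}
\end{table}

\noindent
-- Our result lies between those of \cite{MNW} and \cite{DDV}, and is compatible with both (Table \ref{tab:compare}). The spread between the fits is of the size of the ambiguity found in Section 2. That ambiguity is absent here, since $\Theta$ would alter the measured left-hand cut.\\
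-- The ansatz of \cite{DDV} contains a term in $\sqrt s$, and so has an infinite slope at $s=0$. The true discontinuity vanishes there like $|s|^{3/2}$, and the slope is finite. By Eq.~\eqref{eq:linear}, this is the region which controls the coupling.\\
-- A flavour-singlet coupling, such as that predicted for a gluonium \cite{NV}, gives $r_{\sigma\pi K}=1$. The OZI rule for a non-strange four-quark state gives 0. As statements about the pole couplings, both are excluded. Even after a $2\sigma$ shift of the inputs and with $R_K$ at its bound, either value would need $N$ more than 15 times larger than ours. The $(\bar uu+\bar dd)$ value 1/2 is allowed.\\
-- A pure $\pi\pi$ state does not imply a small $\bar KK$ coupling, as is known from chiral unitary amplitudes \cite{OO}. Take a model with contact vertices $V_{1k}$ and a pion loop $G$ only, so that $T_{1k}=V_{1k}/(1-V_{11}G)$. It has no bare resonance and no kaon loop. Current algebra gives $V_{11}=(2s-m_\pi^2)/(32\pi F_\pi^2)$ and $V_{12}=\sqrt3\,s/(64\pi F_\pi^2)$. Then Eq.~\eqref{eq:ratio} yields, for any $G$:
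\begin{equation}
r_{\sigma\pi K}=\frac38\left|\frac{s_\sigma}{s_\sigma-m_\pi^2/2}\right|\simeq0.38.
\end{equation}
This agrees with Eq.~\eqref{eq:final}, and coincides with the value which was used in \cite{MNW} to disfavour a molecule. That inference therefore does not hold.

\section{Summary and conclusions}

We have continued the $\pi\pi\to\bar KK$ $S$-wave to the $\sigma$ pole with a sum rule whose uncomputed part is explicitly bounded.

\bul Data above threshold alone leave $r_{\sigma\pi K}$ free by at least a factor 1.34 in either direction.

\bul Low-energy $\pi K$ scattering removes this freedom [Eqs.~\eqref{eq:sumrule} and \eqref{eq:master}]. The $\pi\pi\to\bar KK$ data, whose different sets disagree, enter only through the $C_{ij}$.

\bul We find $r_{\sigma\pi K}=0.45\pm0.06\pm0.04$, with the two couplings nearly in phase. The coupling is sizeable, as found in \cite{KMN,MNW}, but it does not distinguish a $\pi\pi$ molecule from a $(\bar uu+\bar dd)$ state, and it gives no evidence for gluonium.

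\bul The total error is not smaller than the nominal errors of the model fits. The gain is that it includes the uncertainty of the analytic continuation, subject to the hypothesis (A3). It is dominated by $C_{10}^+$, and any better value of this parameter, from $\pi K$ data or from the lattice, can be inserted in Eq.~\eqref{eq:linear}. We have not attempted to improve the pole positions or the $f_0(980)$ couplings.

\end{document}
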